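\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\bf A classification of the graphs cospectral with the Johnson and Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1cm}
\begin{abstract}
We determine all graphs that are cospectral with the Johnson graph $J(n,D)$ for $n\geq 8D^3+D-1$,
or with the Grassmann graph $J_q(n,D)$ for $n\geq 4D+2$. They are exactly the graphs obtained from a
complete graph by repeatedly decomposing the edge set into cliques of a prescribed order and passing to
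the intersection graph. We deduce that, for $D\geq3$ and in the same range, these distance-regular graphs
are determined by the spectrum together with the intersection number $c_2$. We also count the cospectral
graphs asymptotically; for example, $\big((1+o(1))n/e^2\big)^{\binom n3}$ graphs have the spectrum of $J(n,3)$.
\end{abstract}
\centerline{{\bf 2010 Mathematics Subject Classification:} 05C50, 05C75, 05E30, 05B05}

\section{Introduction}\label{sec1}
Our notation is fixed in Section \ref{sec2}. Background on distance-regular graphs can be found in \cite{BCN89,DKT16}.\\

A \emph{$K_m$-decomposition} of a graph is a set of cliques of order $m$ such that every edge lies in exactly
one of them. Its \emph{intersection graph} has these cliques as vertices, two being adjacent when they meet.
Throughout, $q$ is $1$ or a prime power, $[i]=1+q+\cdots+q^{i-1}$, and $J_1(n,D)$ stands for the Johnson graph $J(n,D)$.
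We define a \emph{$(q,n)$-tower of height $D$} to be a sequence of graphs $G_1,\ldots,G_D$ in which
$G_1$ is the complete graph on $[n]$ vertices and, for $2\leq i\leq D$, the graph $G_i$ is the intersection graph of a
$K_{[i]}$-decomposition of $G_{i-1}$. The graphs $J_q(n,1),\ldots,J_q(n,D)$ form such a tower.
We prove that towers account for all graphs with the spectrum of $J_q(n,D)$.

\begin{theorem}\label{main}
Let $n\geq D\geq2$ be integers with
\begin{equation}\label{large}
[n-D+1]\geq 8[D]^3 .
\end{equation}
A graph $\G$ is cospectral with $J_q(n,D)$ if and only if it is isomorphic to the last graph of a
$(q,n)$-tower of height $D$. The graphs in this tower are determined by $\G$ up to isomorphism.
\end{theorem}

For $q=1$, condition (\ref{large}) reads $n\geq 8D^3+D-1$. For $q\geq2$ it holds whenever $n\geq4D+2$, because
$8[D]^3\leq q^3[3D]\leq[3D+3]$. As an illustration, for $n\geq218$ the graphs cospectral with $J(n,3)$ are
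precisely the intersection graphs of the triangle decompositions of the triangular graph $J(n,2)$.\\

For $D=2$ the graphs in question are strongly regular, and the result goes back to Bose \cite{B63}; see also Metsch \cite{M91}.
For $D\geq3$ and $n$ as above, $J_q(n,D)$ is characterized by its intersection array, by the work of
Terwilliger \cite{T86}, Neumaier \cite{N85} and Metsch \cite{M95}. It is not characterized by its spectrum:
van Dam, Haemers, Koolen and Spence \cite{DHKS06} constructed cospectral graphs, both by switching and from partial
linear spaces. The easy ``if'' part of Theorem \ref{main} is essentially their second method. Their work leaves open
what the other cospectral graphs are. The closest result that we know is due to Koolen, Yang and Yang
\cite[Theorem 1.7]{KYY19}. Using Hoffman graphs, they showed that, for sufficiently large $n$, a graph cospectral
with $J(n,3)$ is the intersection graph of some linear $3$-uniform hypergraph. They did not determine the
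hypergraphs that occur, and their bound on $n$ is not explicit. Theorem \ref{main} gives a necessary and sufficient
condition, for every diameter and every $q$.\\

A first consequence is that the distance-regular graph can be picked out by looking only at pairs of vertices at distance two.

\begin{theorem}\label{mu}
Let $D\geq3$ and assume \eqref{large}. Let $\G$ be cospectral with $J_q(n,D)$ but not isomorphic to it.
Then some two vertices of $\G$ at distance two have fewer than $(q+1)^2$ common neighbors, and some two have more.
In particular, $J_q(n,D)$ is the only graph with its spectrum for which $c_2$ is well defined.
\end{theorem}

For $D=3$ the last assertion is close to a theorem of Haemers \cite{H96}, by which a graph cospectral with a
distance-regular graph of diameter three is distance-regular if each vertex has the right number of vertices at distance two.
A second consequence is an enumeration.

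\begin{theorem}\label{count}
Fix $q$ and $D\geq3$. Put $m=[D]$, $w=[n-D+2]$ and $v=\gauss nD$, and let $F$ be the number of isomorphism classes of graphs
cospectral with $J_q(n,D)$. As $n\to\infty$, we have $\log F=\Theta(v\log v)$ and
\begin{equation}\label{formula}
F\leq\bigg((1+o(1))\,\frac{w^{m-2}}{(m-2)!}\,e^{1-\binom m2}\bigg)^{v}.
\end{equation}
Equality holds in \eqref{formula} if $q=1$, and also if $q\geq2$ and $n\equiv D-1\pmod{D(D-1)}$.
\end{theorem}

Our strategy is that of Hayat, Koolen and Riaz \cite{HKR19} for clique extensions of grids. They use the spectrum to control
the valencies in a local graph, extract large cliques (lines) from a maximum coclique of that local graph, determine
the exact order of the lines, and then identify the geometry. They rely on co-edge-regularity and walk-regularity,
neither of which is available here. We use two positive semidefinite matrices instead. The first is indexed by the
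vertices and is built from the two smallest eigenvalues; bounds of this kind were used for Hamming graphs by
Bang, van Dam and Koolen \cite{BDK08}. The second is indexed by the lines and is built from the next pair of consecutive
eigenvalues. It forces all lines to have the same order. The lines then form a graph cospectral with $J_q(n,D-1)$,
so that induction on $D$ applies.\\

Some lower bound on $n$ is needed. The Chang graphs are cospectral with $J(8,2)$, and the twisted Grassmann graphs
\cite{DK05} are cospectral with $J_q(2D+1,D)$, but these graphs are not geometric and so do not come from towers.
We do not expect (\ref{large}) to be best possible.

\begin{problem}
Is there an absolute constant $c$ such that the conclusion of Theorem \ref{main} holds for all $q\geq2$ and $n\geq 2D+c$?
\end{problem}

\section{Preliminaries}\label{sec2}

\subsection{Definitions}
Graphs are finite and simple. We write $V(G)$ for the vertex set and $A(G)$ for the adjacency matrix of a graph $G$.
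Two graphs are \emph{cospectral} when their adjacency matrices have the same characteristic polynomial.
The \emph{local graph} $G(x)$ is the subgraph induced on the neighbors of $x$. The number of common neighbors of distinct vertices
$x,y$ is written $\lambda_{x,y}$ when they are adjacent and $\mu_{x,y}$ when they are not. We say that $c_2$ is
\emph{well defined} if $\mu_{x,y}$ is the same for all $x,y$ at distance two. Cliques and cocliques are regarded as sets of vertices.
A \emph{Steiner system} $S(2,m,u)$ is a $K_m$-decomposition of the complete graph on $u$ vertices.\\

We use two standard facts. A graph cospectral with a $k$-regular graph is $k$-regular (see \cite{DH03}).
If a positive semidefinite matrix has constant diagonal $h$, then all its entries lie in the interval from $-h$ to $h$.

\subsection{The Johnson and Grassmann graphs}
By an \emph{$i$-space} we mean an $i$-dimensional subspace of $\mathbb F_q^n$ if $q\geq2$, and an $i$-subset of a fixed
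$n$-set if $q=1$. The number of $i$-spaces is denoted by $\gauss ni$. The vertices of $J_q(n,i)$ are the $i$-spaces, two being
adjacent when they meet in an $(i-1)$-space. A \emph{star} consists of all $i$-spaces containing a given $(i-1)$-space, and
a \emph{top} consists of all $i$-spaces contained in a given $(i+1)$-space. These are cliques of orders $[n-i+1]$ and $[i+1]$.
Each edge lies in exactly one star and exactly one top, and each clique is contained in a star or in a top.
For these facts and for the eigenvalues below, see \cite[Sections 9.1 and 9.3]{BCN89}.\\

For the rest of the paper $D\geq2$, and
\[
m=[D],\quad m'=[D-1],\quad m''=[D-2],\quad s=[n-D+1],\quad w=[n-D+2],
\]
while $v=\gauss nD$ and $b=\gauss n{D-1}$. Thus
\[
m-1=qm',\qquad m'-1=qm'',\qquad w-1=qs,\qquad vm=bs .
\]
We always assume (\ref{large}), that is, $s\geq8m^3$. This condition remains true when $D$ is decreased.\\

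The graph $J_q(n,D)$ has valency $m(s-1)$, and $J_q(n,D-1)$ has valency $m'(w-1)=(m-1)s$. The distinct eigenvalues of
$J_q(n,D)$ are $q^{i+1}[D-i][n-D-i]-[i]$ for $0\leq i\leq D$. Putting $j=D-i$, we can write them as $\xi_j-m$, where
$\xi_j=[j]\big(s-[D-j]\big)$ increases with $j$. In particular,
\begin{equation}\label{xi}
\xi_0=0,\qquad \xi_1=s-m',\qquad \xi_2=(q+1)(s-m'').
\end{equation}

\subsection{Clique decompositions}
The next lemma is the principle behind the partial linear space construction in \cite{DHKS06}.

\begin{lemma}\label{transfer}
Let $\cD$ be a $K_m$-decomposition of a graph $G$, and let $\G$ be its intersection graph.
\begin{itemize}
\item[\emph{(i)}] If $G$ is cospectral with $J_q(n,D-1)$, then each vertex of $G$ lies in exactly $s$ members of $\cD$.
\item[\emph{(ii)}] Suppose that each vertex of $G$ lies in exactly $s$ members of $\cD$. Then $G$ is cospectral with $J_q(n,D-1)$
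if and only if $\G$ is cospectral with $J_q(n,D)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the graph $G$ is regular with valency $(m-1)s$, and the assertion follows.
In (ii) we have $|\cD|m=|V(G)|s$, so $|V(G)|=b$ if and only if $|\cD|=v$. We may therefore assume both equalities.
Let $N$ be the $v\times b$ incidence matrix of $\cD$. Then $NN^T=A(\G)+mI$ and $N^TN=A(G)+sI$, whence
\[
\det\big((t-m)I-A(\G)\big)=t^{v-b}\det\big((t-s)I-A(G)\big).
\]
The same identity holds for the pair $J_q(n,D)$, $J_q(n,D-1)$, because the tops of $J_q(n,D-1)$ form a $K_m$-decomposition
with intersection graph $J_q(n,D)$. Comparing the two identities gives (ii).
\end{proof}

\section{The lines of $\G$}\label{sec3}
In this section and the next, $\G$ is any graph cospectral with $J_q(n,D)$, and $A=A(\G)$. So $\G$ is regular with valency $m(s-1)$.
Put $X=A+mI$ and $h=2m(m-1)$. We begin by showing that all valencies in all local graphs are close to $s$.

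\begin{lemma}\label{local}
Distinct nonadjacent vertices $x,y$ of $\G$ satisfy $\mu_{x,y}\leq h$. Adjacent vertices $x,y$ satisfy
\[
s-2m^2-m+1\leq\lambda_{x,y}\leq s+2m^2-4m .
\]
\end{lemma}
\begin{proof}
Every eigenvalue of $X$ is $0$ or at least $\xi_1$, so $H=X(X-\xi_1I)$ is positive semidefinite. By (\ref{xi}),
\[
H_{x,y}=\begin{cases}
m(m-1+m') & \text{if $x=y$,}\\
\lambda_{x,y}-s+2m+m' & \text{if $x$ and $y$ are adjacent,}\\
\mu_{x,y} & \text{otherwise.}
\end{cases}
\]
As $0\leq m'\leq m-1$, all entries of $H$ have absolute value at most $h$, and the stated bounds follow.
\end{proof}

A maximal clique of $\G$ with at least $\frac s2+2m^2$ vertices will be called a \emph{line}.

\begin{lemma}\label{meet}
A vertex outside a line has at most $h$ neighbors on it. Two distinct lines have at most one vertex in common.
\end{lemma}
\begin{proof}
A vertex $u$ outside a line $C$ is nonadjacent to some $u'\in C$, and its neighbors on $C$ are common neighbors of $u$ and $u'$.
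So there are at most $h$ of them. It follows that $|C\cap C'|\leq h$ for distinct lines $C,C'$.
If $C\cap C'$ contained two vertices $x$ and $y$, then
\[
\lambda_{x,y}\geq|C\cup C'|-2\geq s+4m^2-h-2=s+2m^2+2m-2,
\]
contrary to Lemma \ref{local}.
\end{proof}

The clique-finding argument in the next proof is that of Bose and Laskar \cite{BL67} and Metsch \cite{M91}.
With an unspecified lower bound on $s$, a partition into cliques could also be obtained from Lemma \ref{local} and \cite[Theorem 1.3]{KYY19}.

\begin{proposition}\label{lines}
Each edge of $\G$ lies on exactly one line, each vertex lies on exactly $m$ lines, and no line has more than $s+2m^2$ vertices.
\end{proposition}
\begin{proof}
Fix a vertex $x$ and a coclique $\{y_1,\ldots,y_p\}$ of maximum order in $\G(x)$. Let $U_i$ consist of $y_i$ and its neighbors in $\G(x)$.
By Lemma \ref{local},
\begin{equation}\label{Ui}
|U_i|\geq s-2m^2-m+2,\qquad |U_i\cap U_j|\leq h\quad(i\neq j).
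\end{equation}

\begin{claim}\label{claw}
$p\leq 2m-1$.
\end{claim}
\noindent{\bf Proof of Claim \ref{claw}.}
Otherwise we may apply inclusion and exclusion to $U_1,\ldots,U_{2m}$, and obtain
\[
m(s-1)\geq 2m(s-2m^2-m+2)-m(2m-1)h .
\]
This simplifies to $s\leq4m^3-2m^2+4m-5$, which contradicts $s\geq 8m^3$.
\qed

\begin{claim}\label{cover}
There are exactly $p$ lines through $x$, and each neighbor of $x$ is on exactly one of them.
\end{claim}
\noindent{\bf Proof of Claim \ref{cover}.}
Let $W_i$ be the set of vertices of $U_i$ that lie in no other $U_j$. It contains $y_i$. It is a clique, since two nonadjacent
vertices of $W_i$ could replace $y_i$ to give a larger coclique. By (\ref{Ui}) and Claim \ref{claw},
\[
|W_i\cup\{x\}|\geq s-2m^2-m+3-(2m-2)h=s-4m^3+6m^2-5m+3\geq\tfrac s2+2m^2 .
\]
So $W_i\cup\{x\}$ is contained in a line $C_i$. The lines $C_1,\ldots,C_p$ are distinct, because the $y_i$ are pairwise nonadjacent.
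By Lemma \ref{meet}, any two of them meet only in $x$.

Suppose that a neighbor $z_0$ of $x$ is on none of these lines. For $i=1,\ldots,p$ in turn, choose $z_i\in C_i$ adjacent to none of
$z_0,\ldots,z_{i-1}$; note that then $z_i\neq x$. This is possible, since $z_0,\ldots,z_{i-1}$ lie outside $C_i$ and so together have at most
$ph<4m^3<|C_i|$ neighbors on $C_i$. Now $\{z_0,\ldots,z_p\}$ is a coclique in $\G(x)$, against the choice of $p$.
Hence the $C_i$ cover $\G(x)$, and by Lemma \ref{meet} there is no further line through $x$.
\qed\\

As $x$ was arbitrary, each edge is on exactly one line and each vertex is on at most $2m-1$ lines.
Let $C$ be a line and let $y,y'\in C$ be distinct. A common neighbor of $y$ and $y'$ outside $C$ is the intersection of a line through
$y$ and a different line through $y'$, neither of which is $C$. Therefore
\[
|C|-2\leq\lambda_{y,y'}\leq|C|-2+(2m-2)^2 .
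\]
Lemma \ref{local} now gives $|C|\leq s+2m^2$ and $|C|-1\geq s-6m^2+7m-2\geq s-6m(m-1)$.

Finally, we have
\begin{equation}\label{valency}
\sum_{C\ni x}(|C|-1)=m(s-1),
\end{equation}
where the sum is over the $p$ lines through $x$. If $p\geq m+1$, then $m(s-1)\geq(m+1)\big(s-6m(m-1)\big)$, so $s<6m^3$.
If $p\leq m-1$, then $m(s-1)\leq(m-1)(s+2m^2)$, so $s<2m^3$. Neither is possible, and so $p=m$.
\end{proof}

\section{The order of a line}\label{sec4}
Delsarte's clique bound would give $|C|\leq s$ for each clique $C$ if $\G$ were known to be distance-regular.
We recover this bound from the gap between $\xi_1$ and $\xi_2$.

\begin{proposition}\label{order}
Every line of $\G$ has exactly $s$ vertices.
\end{proposition}
\begin{proof}
Let $N$ be the incidence matrix with rows indexed by the vertices and columns by the lines. By Proposition \ref{lines}, we have $NN^T=X$.
Hence $T=N^TN$ has the same nonzero eigenvalues as $X$. In particular, $T$ has no eigenvalue strictly between $\xi_1$ and $\xi_2$, so
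$(T-\xi_1I)(T-\xi_2I)$ is positive semidefinite.

Let $C$ be a line with $c$ vertices. Then $T_{C,C}=c$. Exactly $c(m-1)$ other entries in row $C$ of $T$ are equal to $1$, and the rest are $0$.
The diagonal entry of the above product at $C$ therefore gives
\begin{equation}\label{key}
(c-\xi_1)(c-\xi_2)+c(m-1)\geq0 .
\end{equation}
Suppose that $c=s+j$ with $j\geq1$. By Proposition \ref{lines}, we have $j\leq2m^2$. Using (\ref{xi}) and $m-1=qm'$, the left side of (\ref{key}) becomes
\[
-qsj+(j+m')\big(j+(q+1)m''\big)+(m-1)j .
\]
Here $j+m'\leq mj$ and $j+(q+1)m''\leq2m^2+2m$. So this expression is at most
\[
j\,(-qs+2m^3+2m^2+m)<0,
\]
a contradiction. Thus no line has more than $s$ vertices. The sum in (\ref{valency}) has $m$ terms, each at most $s-1$,
so all of them equal $s-1$.
\end{proof}

We can now pass from diameter $D$ to diameter $D-1$, and this step is unique.

\begin{proposition}\label{descent}
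The following hold.
\begin{itemize}
\item[\emph{(i)}] The graph $\G$ is isomorphic to the intersection graph of a $K_m$-decomposition of a graph cospectral with $J_q(n,D-1)$.
\item[\emph{(ii)}] Suppose that $\G$ is the intersection graph of a $K_m$-decomposition $\cD$ of a graph $G$ cospectral with $J_q(n,D-1)$.
Then $L\mapsto\{x\in\cD\mid L\in x\}$ is a bijection from $V(G)$ to the set of cliques of order $s$ in $\G$.
Two vertices of $G$ are adjacent if and only if the corresponding cliques meet.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $G$ be the graph on the lines of $\G$ in which two lines are adjacent when they meet. For each $x\in V(\G)$, the lines through $x$
form a clique of order $m$ in $G$. By Proposition \ref{lines}, these cliques form a $K_m$-decomposition of $G$ whose intersection graph is
isomorphic to $\G$. By Proposition \ref{order}, each vertex of $G$ lies in $s$ of them. Now apply Lemma \ref{transfer}(ii).

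(ii) Since $s\geq\frac s2+2m^2$, each clique of order $s$ in $\G$ is contained in a line. So by Proposition \ref{order} the cliques of order $s$
are exactly the lines. The sets $\{x\in\cD\mid L\in x\}$ are such cliques by Lemma \ref{transfer}(i). They are distinct, as two vertices of $G$ lie in
at most one member of $\cD$. They cover all edges of $\G$, so there are no other lines. The last assertion holds because $\cD$ is a decomposition.
\end{proof}

\section{Common neighbors in a tower}\label{sec5}
In this section $D\geq3$, and $G_1,\ldots,G_D$ is a $(q,n)$-tower. By Lemma \ref{transfer} and induction, $G_i$ is cospectral with $J_q(n,i)$.
We use the letters $x,y$ for vertices of $G_D$, the letter $L$ for vertices of $G_{D-1}$, and $z$ for vertices of $G_{D-2}$.
So each $x$ is a set of $m$ vertices $L$, and each $L$ is a set of $m'\geq2$ vertices $z$. By Lemma \ref{transfer}(i), each $L$ lies in $s$
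vertices of $G_D$, and each $z$ lies in $w$ vertices of $G_{D-1}$. Define
\[
\sigma(x,z)=|\{L\mid z\in L\in x\}| .
\]
We say that the tower is \emph{flat} if $\sigma$ takes only the values $0$ and $q+1$.

\begin{lemma}\label{sigma}
The following hold.
\begin{itemize}
\item[\emph{(i)}] For each $x$, we have $\sum_z\sigma(x,z)=mm'$ and $\sum_z\sigma(x,z)\big(\sigma(x,z)-q-1\big)=0$.
\item[\emph{(ii)}] If $z\in L$, then the average of $\sigma(y,z)$ over the $s$ vertices $y\ni L$ is $q+1$.
\item[\emph{(iii)}] If $z\notin L$, then $\sum_{y\ni L}\sigma(y,z)\leq m'$.
\item[\emph{(iv)}] If $x\cap y=\emptyset$, then $\mu_{x,y}=\sum_z\sigma(x,z)\sigma(y,z)$.
\end{itemize}
\end{lemma}
\begin{proof}
Adjacent vertices of $G_{D-1}$ share exactly one element, and they lie together in exactly one vertex of $G_D$.

(i) The first sum counts the pairs $(z,L)$ with $z\in L\in x$. Counting ordered pairs of distinct members of $x$ gives
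$\sum_z\sigma(x,z)(\sigma(x,z)-1)=m(m-1)=qmm'$, and the second identity follows.

(ii) The sum $\sum_{y\ni L}(\sigma(y,z)-1)$ counts the $w-1=qs$ vertices $L'\neq L$ that contain $z$.

(iii) The sum counts the neighbors of $L$ that contain $z$. Such a neighbor is determined by the element that it shares with $L$.

(iv) Both sides count the edges of $G_{D-1}$ between the cliques $x$ and $y$.
\end{proof}

\begin{lemma}\label{witness}
Let $\sigma(x,z)\geq1$. Then there are vertices $y$ and $y'$ at distance two from $x$ in $G_D$ with
\[
\mu_{x,y}\leq(q+1)\sigma(x,z)\leq\mu_{x,y'} .
\]
\end{lemma}
\begin{proof}
Let $S=\{z'\neq z\mid\sigma(x,z')\geq1\}$, so that $|S|<mm'$. Each $z'\in S$ lies in at most one of the $w>mm'$ vertices of $G_{D-1}$ that contain $z$.
Hence there is an $L\ni z$ with $L\cap S=\emptyset$. Every member of $x$ meets $S$, because $m'\geq2$; in particular $L\notin x$.

The $s$ integers $\sigma(y,z)$ with $y\ni L$ lie between $1$ and $m$, and their average is $q+1$.
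If $a$ of them are at most $q+1$, then $s-a\leq qa$. If $a'$ of them are at least $q+1$, then $s-a'\leq(m-q-1)a'$.
Since $(q+1)m'<2m$ and $s\geq8m^3$, we find
\[
a\geq\frac{s}{q+1}>m(m')^2,\qquad a'\geq\frac sm>m .
\]

By Lemma \ref{sigma}(iii), fewer than $m(m')^2$ vertices $y\ni L$ have $\sigma(y,z')\geq1$ for some $z'\in S$.
So we can choose $y\ni L$ with $\sigma(y,z)\leq q+1$ and $\sigma(y,z')=0$ for all $z'\in S$.
As every member of $x$ meets $S$, we have $x\cap y=\emptyset$. Lemma \ref{sigma}(iv) gives
$0<\mu_{x,y}=\sigma(x,z)\sigma(y,z)\leq(q+1)\sigma(x,z)$.

As $L\notin x$, at most $m$ of the vertices of $G_D$ that contain $L$ meet $x$. So we can choose $y'\ni L$ with $x\cap y'=\emptyset$ and
$\sigma(y',z)\geq q+1$. Then $\mu_{x,y'}\geq(q+1)\sigma(x,z)$, again by Lemma \ref{sigma}(iv).
\end{proof}

\begin{lemma}\label{down}
If the tower is flat, then any two vertices at distance two in $G_{D-1}$ have at least $(q+1)^2$ common neighbors.
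\end{lemma}
\begin{proof}
If $L\notin x$ has a neighbor in $x$, then $\sigma(x,z)=q+1$ for some $z\in L$. So $L$ has at least $q+1$ neighbors in $x$.

Let $L'$ and $L''$ be at distance two, and let $x$ contain $L'$ and a common neighbor of $L'$ and $L''$. Then $L''\notin x$, and $L''$ has distinct
neighbors $L_0,\ldots,L_q$ in $x$. Let $y_i$ be the vertex of $G_D$ that contains $L_i$ and $L''$. Each $y_i$ meets $x$ only in $L_i$.
So the $y_i$ are distinct, and any two of them meet only in $L''$. The vertex $L'$ is not in $y_i$ and is adjacent to $L_i$, so it has at least $q+1$
neighbors in $y_i$. All of these are adjacent to $L''$. Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{up}
Suppose that the tower is flat, and that $D=3$ or $G_{D-1}\cong J_q(n,D-1)$. Then $G_D\cong J_q(n,D)$.
\end{lemma}
\begin{proof}
First let $D=3$. We show that $G_2\cong J_q(n,2)$. This is clear for $q=1$, so let $q\geq2$. The vertices of $G_2$ are the blocks of a Steiner system
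$S(2,q+1,[n])$. A vertex $x$ of $G_3$ is a set of $m=q^2+q+1$ pairwise intersecting blocks. By flatness, each point covered by these blocks is on $q+1$
of them, so exactly $m$ points are covered. The $q+1$ blocks of $x$ through one covered point already contain $m$ points. Hence any two covered points
are joined by a block of $x$.

Now any two intersecting blocks lie in some $x$. Two blocks that each meet both of them in distinct points then also lie in $x$, and therefore intersect.
This is Veblen's axiom. By the Veblen--Young theorem \cite{VY10}, a linear space with at least three points on each block that satisfies this axiom is a
projective space, and it is Desarguesian if its dimension is at least three. So the Steiner system is $PG(n-1,q)$, and $G_2\cong J_q(n,2)$.

In all cases we may now identify $G_{D-1}$ with $J_q(n,D-1)$. By Proposition \ref{descent}(ii), applied with $D-1$ in place of $D$, each star has the
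form $\{L\mid z\in L\}$. If a vertex $x$ of $G_D$ were contained in such a star, we would have $\sigma(x,z)=m>q+1$. So each $x$ is contained in a top,
and equals that top as both have $m$ elements. Since each edge lies in exactly one top, all tops occur. Thus $G_D\cong J_q(n,D)$.
\end{proof}

\section{The number of decompositions}\label{sec6}
In this section $m\geq3$ is fixed. Put $d=\binom m2$ and
\[
\Phi(u)=\frac{u^{m-2}}{(m-2)!}\,e^{1-d}.
\]
We need the following case of a theorem of Keevash \cite{K18}.

\begin{theorem}\label{keevash}
Let $u\to\infty$ through integers with $(m-1)\mid(u-1)$ and $m(m-1)\mid u(u-1)$. The number of Steiner systems $S(2,m,u)$ on a given set of $u$ points is
$\big((1+o(1))\Phi(u)\big)^{\binom u2/d}$.
\end{theorem}

The upper bound below is proved by the entropy method, in the form used by Linial and Luria \cite{LL13} for Steiner triple systems.

\begin{lemma}\label{upper}
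Let $G$ be a graph with $dv$ edges in which adjacent vertices have at most $\lambda$ common neighbors. Then $G$ has at most
$\big((1+o(1))\Phi(\lambda)\big)^{v}$ $K_m$-decompositions, where $o(1)$ depends only on $m$ and $\lambda$ and tends to $0$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Let $M\geq1$ be the number of decompositions. Choose one of them, $\cD$, uniformly at random, and let $\cD_f$ be its member containing the edge $f$.
Give the edges independent uniform labels in the unit interval, and reveal the cliques $\cD_f$ in decreasing order of the labels of $f$.
When $f$ is reached, put $r_f=1$ if $\cD_f$ has already been revealed. Otherwise let $r_f$ be the number of cliques of order $m$ that contain $f$ and share
no edge with a revealed clique. The chain rule for entropy gives $\log M\leq\sum_f\mathbb E\log r_f$.

Fix $\cD$, an edge $f$, and the label $t$ of $f$. With probability $t^{d-1}$, the edge $f$ has the largest label in $\cD_f$; otherwise $r_f=1$.
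Condition on the former event. There are at most $\Delta=\lambda^{m-2}/(m-2)!$ cliques $K$ of order $m$ that contain $f$.
If the $d$ edges of $K$ lie in $d$ distinct members of $\cD$, then $K$ is counted in $r_f$ with probability $t^{d(d-1)}$.
If not, then three vertices of $K$ lie in one member of $\cD$. List the vertices of $K$, starting with the ends of $f$.
Some later vertex then lies in the member of $\cD$ determined by two earlier ones, so there are only $O(\lambda^{m-3})$ such cliques $K$.
Bound their number by $\varepsilon\Delta$, where $\varepsilon=O(1/\lambda)$. By Jensen's inequality and dominated convergence,
\[
\mathbb E\log r_f\leq\int_0^1t^{d-1}\log\big(\Delta(t^{d(d-1)}+\varepsilon)\big)\,\mathrm{d}t=\frac{\log\Delta-(d-1)}{d}+o(1).
\]
Summing over the $dv$ edges gives the result.
\end{proof}

\begin{lemma}\label{lower}
Fix $q$ and $D\geq3$. Let $n_0\leq n$ be the largest integer with $n_0\equiv D-1\pmod{D(D-1)}$, and put $w_0=[n_0-D+2]$ and $v_0=\gauss{n_0}D$.
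As $n\to\infty$, the graph $J_q(n,D-1)$ has at least $\big((1+o(1))\Phi(w_0)\big)^{v_0}$ $K_m$-decompositions.
\end{lemma}
\begin{proof}
Fix an $n_0$-space $U$. The $(D-1)$-spaces in $U$ induce a subgraph $G'\cong J_q(n_0,D-1)$, which has $dv_0$ edges.
The tops belonging to the $D$-spaces not contained in $U$ partition the edges outside $G'$. The edges of $G'$ are partitioned by the stars of $G'$,
which have order $w_0$. So any choice of a Steiner system $S(2,m,w_0)$ on each of these stars completes a $K_m$-decomposition, and different choices give
different decompositions.

The coprime integers $[D]$ and $[D-1]$ both divide $[n_0-D+1]$. Hence $m(m-1)=q[D][D-1]$ divides $w_0-1=q[n_0-D+1]$, and Theorem \ref{keevash} applies
to each star. The exponents $\binom{w_0}2/d$ add up to $v_0$.
\end{proof}

\section{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{main}.}
The last graph of a $(q,n)$-tower of height $D$ is cospectral with $J_q(n,D)$, by Lemma \ref{transfer} and induction.
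Conversely, let $\G$ be cospectral with $J_q(n,D)$. As (\ref{large}) persists when $D$ decreases, we may apply Proposition \ref{descent}(i) repeatedly.
After $D-1$ steps we reach a graph cospectral with $J_q(n,1)$. This graph has $[n]$ vertices and valency $[n]-1$, so it is complete, and we have obtained a tower.
By Proposition \ref{descent}(ii), in any such tower $G_{i-1}$ is determined by $G_i$ up to isomorphism.
\qed\\

\noindent{\bf Proof of Theorem \ref{mu}.}
Let $\G$ be cospectral with $J_q(n,D)$. Suppose that $\mu_{x,y}\geq(q+1)^2$ for all $x,y$ at distance two, or that $\mu_{x,y}\leq(q+1)^2$ for all such $x,y$.
We show that $\G\cong J_q(n,D)$ by induction on $D\geq3$.

By Theorem \ref{main}, we may take $\G$ to be the last graph of a tower $G_1,\ldots,G_D$. By Lemma \ref{witness}, the nonzero values of $\sigma$ are all
at least $q+1$, or all at most $q+1$. In either case Lemma \ref{sigma}(i) shows that the tower is flat. If $D\geq4$, then Lemma \ref{down} and the induction
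hypothesis give $G_{D-1}\cong J_q(n,D-1)$. So for every $D\geq3$ Lemma \ref{up} applies, and $\G\cong J_q(n,D)$.
\qed\\

\noindent{\bf Proof of Theorem \ref{count}.}
For large $n$, condition (\ref{large}) holds. Since $b=vm/s$ and $\log b=O(\log s)$, we have $b\log b=o(v)$.

For $2\leq i\leq D-1$, the $i$-th step of a tower is a choice of at most $b$ subsets, each of order less than $m$, from a set of at most $b$ elements.
So the number of towers of height $D-1$ is at most $\exp(O(b\log b))=(1+o(1))^v$. The last graph of such a tower has $dv$ edges.
By Lemma \ref{local}, applied with $D-1$ in place of $D$, its adjacent vertices have at most $w+2m^2$ common neighbors.
Theorem \ref{main} and Lemma \ref{upper} now give $F\leq\big((1+o(1))\Phi(w)\big)^v$, which is (\ref{formula}).

For the lower bound, consider the $K_m$-decompositions of $J_q(n,D-1)$. Their intersection graphs are cospectral with $J_q(n,D)$.
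By Proposition \ref{descent}(ii), an isomorphism between two of these graphs induces a permutation of the $b$ vertices of $J_q(n,D-1)$ that maps one
decomposition to the other. So each isomorphism class arises from at most $b!=(1+o(1))^v$ decompositions. As $n-n_0$ is bounded, we have $v_0=\Theta(v)$,
and Lemma \ref{lower} yields
\[
F\geq\big((1+o(1))\Phi(w_0)\big)^{v_0}.
\]
Since $\log w_0=\Theta(\log v)$, it follows that $\log F=\Theta(v\log v)$. If $n\equiv D-1\pmod{D(D-1)}$, then $n_0=n$ and the two bounds agree.
If $q=1$, then $w_0=(1+o(1))w$ and $(v-v_0)\log\Phi(w)=O(v\log n/n)=o(v)$, so the bounds agree for all $n$.
\qed

\end{document}
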